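# The optimal constant in the multicolour Erdős–Füredi–Loebl–Sós theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be an $n$-vertex tree with maximum degree $\Delta$. Hollom, Lichev, Mond and Portier proved that every $r$-edge-colouring of $K_n$ contains a copy of $T$ with at least $\frac{n-1}{r}+\frac{c}{r^2}(n-1-\Delta)$ edges of one colour, and asked for the correct dependence on $r$. We show that $c/r^2$ can be replaced by $(1-o(1))\frac{r-1}{r(r+1)}$, which is optimal for every $r\ge2$. More strongly, $(1-o(1))\frac{2n}{r+1}$ edges of one colour can be found whenever $\Delta\le(1-1/r)(n-1)$. For $r\ge6$ we determine the extremal function asymptotically under every upper bound on the maximum degree. The error terms in our lower bounds are uniform in $r$.

## 1. Introduction

Throughout, $T$ is a tree with $n\ge2$ vertices and maximum degree $\Delta$, and $r\ge 2$ is an integer. Let $m_r(T)$ be the largest $m$ such that every $r$-edge-colouring of $K_n$ contains a copy of $T$ with at least $m$ edges of one colour. Put
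$$D=n-1-\Delta,\qquad d=\frac{n-1}{r},\qquad t=\frac{2(n-1)}{r+1}.$$
Trivially $m_r(T)\ge d$. The problem is to estimate the excess $m_r(T)-d$.

**Previous results.** Erdős, Füredi, Loebl and Sós [3] proved that for $r=2$ the excess is at least $D/6$ if $\Delta\ge0.8n$, and at least $10^{-3}n$ if $\Delta<0.8n$ and $n$ is large. Hollom, Lichev, Mond and Portier [5, Theorem 1.1] proved that
$$m_r(T)\ge d+\frac{c}{r^2}D \tag{1}$$
for an absolute constant $c>0$, and left the dependence on $r$ as an open problem. To our knowledge, (1) is the best bound known for general $T$ and $r$.

Christoph, Gishboliner and Krivelevich [1] extended the two-colour theorem, with an unspecified constant, to graphs without isolated vertices. Sharp constants are known for some graphs of bounded degree:

- matchings, by Cockayne and Lorimer [2];
- Hamilton cycles, and hence paths, where Gishboliner, Krivelevich and Michaeli [4] obtain $(\frac{2}{r+1}-o(1))n$ edges of one colour for fixed $r$;
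- $2$-factors and clique factors in two colours [1].

**New results.** We show that the bound for paths holds for every tree with $D\ge d$, and we give a sharp or nearly sharp bound for the remaining trees.

**Theorem 1.** *For every $\varepsilon>0$ there is $n_0$ such that the following holds for all $n\ge n_0$, all $r\ge2$ and all $n$-vertex trees $T$.*

*(i)* $\displaystyle m_r(T)\ \ge\ \frac{n-1}{r}+(1-\varepsilon)\,\frac{r-1}{r+1}\,\min\Big\{n-1-\Delta,\ \frac{n-1}{r}\Big\}.$

*(ii) If $r\ge6$, then* $\displaystyle m_r(T)\ \ge\ \min\Big\{\frac{n-1}{r}+(n-1-\Delta),\ (1-\varepsilon)\frac{2(n-1)}{r+1}\Big\}.$

**Corollary 2.** *(a) For $n\ge n_0(\varepsilon)$ and all $r\ge2$,*
$$m_r(T)\ge d+(1-\varepsilon)\frac{r-1}{r(r+1)}D.$$
*(b) There is an absolute constant $c>0$ such that $m_r(T)\ge d+c\min\{D,d\}$ for all $n$, $r$ and $T$.*

This improves the excess in (1) by a factor of order at least $r$ for every tree, and of order $r^2$ when $D\le d$. The next proposition shows how sharp these bounds are.

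**Proposition 3.** *(a) Every tree satisfies $m_r(T)\le d+D+1$.*

*(b) The path satisfies $m_r(P_n)<t+2$.*

*(c) If $420\mid n$, there is a tree with $D=n/6$ and $m_2(T)\le(\frac23-\frac1{420})n$.*

By (b), the constant $\frac{r-1}{r(r+1)}$ is optimal for every $r$. In particular, the asymptotically optimal constant in the original two-colour theorem is $1/6$.

By (a) and (b), the minimum of $m_r(T)$ over trees of maximum degree at most $\Delta$ is at most $\min\{d+D,t\}+2$. Theorem 1 matches this, up to $\varepsilon$ and the additive $2$, whenever $r\ge6$ or $D\ge d$. In the remaining range, $r\le5$ and $D<d$, it determines the excess only up to a further factor of at most $3$. By (c), Theorem 1(ii) is false for $r=2$. We do not know whether it holds for $r=3,4,5$.

**Method.** The proof of (1) uses only the densest colour, and no such proof can improve the order $1/r^2$. Indeed, the graph of all edges meeting a fixed $k$-set has average degree $2k-k(k+1)/n$ and shares at most $2k$ edges with any path. At density $1/r$ this gives an excess of order only $n/r^2$.

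We show that the densest colour does suffice when many edges of $T$ meet vertices of large degree (Section 4). For other trees we use all colours at once, combining a random embedding with a covering argument in the spirit of the Cockayne–Lorimer theorem (Section 5).

## 2. Proof of Proposition 3

(a) Partition $E(K_n)$ into $n$ matchings, according to the sum of the endpoints modulo $n$. Give each colour at most $\lceil n/r\rceil\le d+1$ of these matchings. A copy of $T$ then has at most $d+1$ edges of any one colour at a vertex of maximum degree, and it has only $D$ other edges.

(b) We use the colouring of Cockayne and Lorimer. Let $k=\lceil t/2\rceil$, and partition the vertices into $V_1,\dots,V_r$ with $|V_1|\le2k+1$ and $|V_j|\le k$ for $j\ge2$. For $i\le j$, give colour $j$ to the edges with one end in $V_i$ and the other in $V_j$. A path has at most $2k<t+2$ edges of each colour.

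(c) Split the vertices into halves $V_1,V_2$, and choose $S_i\subset V_i$ of size $n/30$. Colour all edges between $V_1$ and $V_2$ red. For each $i$, divide both $S_i$ and $V_i\setminus S_i$ into $14$ equal parts, and join corresponding parts completely in red. Colour all other edges blue. Let $T$ be a star with centre $z$ in which one leaf is extended by a path with $n/6$ edges.

Every blue degree is at most $n/2-n/420$, so a copy of $T$ has at most $(\frac23-\frac1{420})n$ blue edges.

To count red edges, assume $z\in V_1$ and orient $T$ away from $z$. At most $n/2+n/30$ edges have their head in $V_2\cup S_1$. Among the red edges with head in $V_1\setminus S_1$, at most $n/30$ start at $z$. At most $n/12$ lie on the path, because $V_1\setminus S_1$ spans no red edge and so no two of them are consecutive. The total is at most $0.65n$. ∎

## 3. Notation and tools

For an $n$-vertex graph $G$, let $m(T,G)$ be the largest number of edges in a subforest of $T$ that embeds in $G$. Any such embedding extends to a bijection $V(T)\to V(G)$. Hence $m_r(T)$ is the minimum of $\max_i m(T,G_i)$ over all colourings of $K_n$ with colour classes $G_1,\dots,G_r$.

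Put
$$\kappa=\frac{r-1}{r+1}\ge\frac13,\qquad s=t-d=\kappa d\ge\frac t4 .$$
Fix an integer $K\ge1000$. Call a vertex of $T$ *heavy* if its degree exceeds $K$. Let $Z$ be the set of heavy vertices and let $H=\sum_{z\in Z}\deg z$, so that $|Z|\le H/K$.

We use the following identity, valid for any graph $G$ and vertex set $U$:
$$2e(G)=\sum_{v}|N(v)\setminus U|+\sum_{u\in U}\deg u. \tag{2}$$

We also use the Erdős–Sós conjecture, which was proved in 2026 by GPT-6 Astra; see [7, 9]. Since the result is recent, its short proof is reproduced in the appendix.

**Erdős–Sós theorem.** *If a graph $G$ on $N$ vertices does not contain a given tree with $k\ge1$ edges, then $2e(G)\le(k-1)N$.*

## 4. Using the densest colour

In this section $G$ is an $n$-vertex graph with $2e(G)\ge dn$, and $M=m(T,G)$. The densest class of any $r$-colouring is such a graph.

**Lemma 4.** *If $r\ge6$ and $\Delta\ge t$, then $M\ge\min\{d+D,t\}$.*

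*Proof.* Suppose not. Then $\Delta\ge M+1$. Let $v$ be a vertex of maximum degree $x$ in $G$. Embedding a star shows that $x\le M$, so $d\le x\le M<t$. Put $k=M+1-x$. Since $M<x+D$, we have $1\le k\le D$.

Let $z\in V(T)$ have degree $\Delta$. Choose a subforest $F\subseteq T-z$ with $k$ edges and no isolated vertices. Each component of $F$ contains at most one neighbour of $z$, so $z$ has at least $\Delta-k\ge x$ neighbours outside $F$. Thus $F$ does not embed in $G-(N(v)\cup\{v\})$, since otherwise placing $z$ at $v$ would give $k+x=M+1$ edges.

Embed the components of $F$ one at a time in $G-(N(v)\cup\{v\})$. We get stuck after embedding $j<k$ edges on at most $2j$ vertices. The unused vertices then span no copy of some tree with at most $k-j$ edges. Every other edge of $G$ meets $N(v)$ or an embedded vertex. By the Erdős–Sós theorem and $k-1\le t-x$,
$$dn\le g(x,j):=2x(x+2j)+(t-x-j)(n-1-x),$$
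where $d\le x\le t$ and $0\le j\le t-x$.

The function $g$ is linear in $j$, and $g(x,t-x)=2x(2t-x)\le2t^2$. Also $g(x,0)$ is convex in $x$, with $g(t,0)=2t^2$. Therefore
$$dn\le\max\{2t^2,\,g(d,0)\}=d^2\max\Big\{\frac{8r^2}{(r+1)^2},\ 2+\frac{(r-1)^2}{r+1}\Big\}\le rd^2,$$
using $r\ge6$. But $rd^2=d(n-1)$, a contradiction. ∎

**Lemma 5.** *If $t\ge K$ and $\sum_{z\in Z}\min\{\deg z,s\}\ge t$, then $M\ge(1-60/K)t$.*

*Proof.* Each term of the sum is at least $K/4$. So we can choose $q\le5t/K$ heavy vertices whose terms sum to at least $t$. Root $T$. For each chosen vertex, take the star joining it to its unchosen children, truncated to at most $\lfloor s\rfloor$ leaves. These stars are vertex-disjoint, and their numbers of edges $k_1,\dots,k_q\le s$ sum to at least $t-3q$.

We may assume that $M<t-2q-1$. We place the stars one at a time, possibly losing some leaves. Suppose the current star forest has $a\le M$ edges, with its leaves on a set $U$ and its centres on a set $R$. Delete from $G$ all edges meeting $R$ to obtain $G'$. Let $v$ maximise $y=|N_{G'}(v)\setminus U|$.

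By (2), $(d-2q)n\le ny+a(a+y)$. Hence
$$a+y\ge\varphi(a)-2q,\qquad\text{where }\varphi(a)=\frac{(d+a)n}{n+a}.$$
The function $\varphi(a)$ is increasing, $\varphi(a)-a$ is decreasing, and $\varphi(d)\ge t$. Considering $a\le d$ and $a\ge d$ separately gives
$$y\ge\min\{s,\,t-a\}-2q>0. \tag{3}$$

In particular, $v\notin R$. Place the centre of the next star, say the $j$th, at $v$, discarding the leaf at $v$ if there is one. Place $\min\{k_j,y\}$ of its leaves in $N_{G'}(v)\setminus U$.

If $y<k_j$, then $a+y-1\le M<t-2q-1$, so (3) forces $y\ge s-2q$. In either case, the number of edges increases by at least $(1-2q/s)k_j-1$. After the last step,
$$M\ge(1-2q/s)(t-3q)-q\ge t-12q\ge(1-60/K)t.\qquad∎$$

In the next lemma, the vertex of maximum degree is placed last.

**Lemma 6.** *Let $n$ be sufficiently large in terms of $K$ and $r$. If $\Delta\ge s$ and $H\ge t$, then*
$$M\ge(1-5/K)t\qquad\text{or}\qquad M\ge d+(1-17/K)\kappa\min\{D,d\}.$$

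*Proof.* Assume $M<(1-5/K)t$.

*Choosing a forest.* Root $T$ at a vertex $z$ of degree $\Delta$. A *branch* is a component of $T-z$, rooted at its neighbour of $z$. Call a branch *large* if it has at least $K$ edges, and let $\ell$ be the total number of edges in large branches. A heavy vertex $w\ne z$ has $\deg w-1\ge K$ children, so it lies in a large branch. Consequently $\ell\ge(1-1/K)(H-\Delta)$.

Let $b=\min\{D,\lfloor(1-1/K)d\rfloor\}$. Form a rooted forest $F$ with $b$ edges and no isolated vertices by taking branches in non-increasing order of size. If necessary, cut the last branch down to a subtree containing its root.

Let $F_1$ be the part of $F$ in large branches. It has $b_1=\min\{\ell,\lfloor(1-1/K)d\rfloor\}$ edges and $c_1\le b_1/K+1$ components. The hypotheses $H\ge t$ and $\Delta\ge s$ give $b_1+\Delta\ge(1-1/K)t-1$. So, for large $n$,
$$b_1-c_1+\Delta\ge(1-2/K)t-2>M+K. \tag{4}$$

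*Embedding the forest.* We try to embed $F$ in $G$ in three stages.

1. Embed $F_1$. This is possible by the Erdős–Sós theorem, since $F_1$ extends to a tree with at most $(1+1/K)b_1\le d$ edges.
2. Embed the other components with at least two edges, one at a time, on unused vertices. If one cannot be embedded, stop the whole process.
3. Take a maximum matching on the unused vertices, and embed as many of the remaining single-edge components as possible on its edges.

Let $W$ be the set of vertices unused at the end. If the matching in stage 3 is too small, then $W$ is independent. In that case each matching edge has an end with at most one neighbour in $W$, since otherwise the matching could be enlarged. We place the root at such an end.

Let $a$ be the number of embedded edges. Let $R$ and $U$ be the images of the roots and the non-roots respectively. Then $|U|=a$ and $a-|R|\ge b_1-c_1$. Let $f(v)$ be the degree of $v$ in the embedded forest, with $f=0$ on $W$. Put $y=M-a\ge0$.

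*Placing $z$.* Take any vertex $v$ with $f(v)\le K$. Remove the tree vertex at $v$, if there is one, and place $z$ at $v$. Each vertex of $N(v)\cap R$ already holds a neighbour of $z$. The $\Delta-|R|$ neighbours of $z$ that were never embedded can be used to fill $N(v)\cap W$. Therefore
$$M\ge a-f(v)+\min\{|N(v)\setminus U|,\ \Delta-|R|\}.$$
By (4), the minimum is not attained by the second term. So $|N(v)\setminus U|\le y+f(v)$.

At most $2a/K$ vertices have $f(v)>K$. Deleting all edges at these vertices leaves a graph $G'$ with
$$2e(G')\ge(d-4a/K)n,\qquad |N_{G'}(v)\setminus U|\le y+\min\{f(v),K\}\ \text{ for all }v. \tag{5}$$

*Case 1: all of $F$ was embedded.* Here $a=b$. By (2), (5) and $\sum_v f(v)=2a$,
$$(d-4a/K)n\le ny+a(a+y)+4a=n(M-a)+aM+4a.$$
Since $\frac{n-d}{n+a}\ge\frac{n-d}{n+d}\ge\kappa$, rearranging gives
$$M-d\ge a\,\frac{n-d-4n/K-4}{n+a}\ge a(\kappa-5/K).$$
The second conclusion of the lemma follows, because $\kappa\ge1/3$ and $b\ge(1-2/K)\min\{D,d\}$.

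*Case 2: the process failed in stage 2 or 3.* We derive a contradiction. We have $2e(G[W])\le Kn$: after failure in stage 2 this follows from the Erdős–Sós theorem, and after failure in stage 3 the set $W$ is independent.

Let $R_1\subseteq R$ consist of the roots placed in stage 3, and let $R_2=R\setminus R_1$. As $F\ne F_1$, the forest $F_1$ consists of whole branches. So every component rooted in $R_2$ has at least two edges, and $|R_1|+2|R_2|\le a$.

By (5), the graph $G'$ has

- at most $a^2/2+a(y+K)$ edges meeting $U$;
- at most $|R_2|(y+K)$ further edges meeting $R_2$;
- at most $|R_1|(y+K)/2$ edges inside $R_1$;
- at most $n$ edges between $R_1$ and $W$, and at most $Kn/2$ inside $W$.

Hence
$$2e(G')\le a^2+3a(M-a)+5Kn\le\tfrac98M^2+5Kn\le\tfrac98(1-5/K)t^2+5Kn.$$
On the other hand, $dn\ge\frac98t^2$, since $2(r+1)^2\ge9r$ for $r\ge2$. As $a\le d$, (5) gives $2e(G')\ge\frac98(1-4/K)t^2$. These bounds are incompatible for large $n$. ∎

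## 5. Using all colours

We first treat large $r$, where an elementary argument suffices.

**Lemma 7.** *If $n\ge3$, $r\ge K^2$ and $H<4t$, then $m_r(T)\ge(1-7/K)t$.*

*Proof.* Take a maximal family of vertex-disjoint two-edge paths in $T-Z$. Deleting $Z$ and the vertices of these paths leaves a graph of maximum degree at most $1$, which has at most $n/2$ edges. If the family had fewer than $t$ members, the deletion would remove at most $H+3Kt\le8(n-1)/K$ edges, which is too few. So the family has at least $t$ members.

Fix a colouring and let $M=\max_i m(T,G_i)\ge1$. We may assume $M<t$, so $T$ contains $M+1$ disjoint two-edge paths.

Let $S_i$ be the set of vertices of degree at least $3M$ in $G_i$. Then $|S_i|\le M/2$. Otherwise we could greedily find $\lfloor M/2\rfloor+1\le M$ disjoint two-edge paths in $G_i$ with centres in $S_i$, and together they would have more than $M$ edges.

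Also, $G_i$ has no matching with $M+1$ edges, so it has a vertex cover of size at most $2M$. Hence $e(G_i-S_i)\le6M^2$.

Let $N\ge n-rM/2$ be the number of vertices outside $\bigcup_i S_i$. Then $N(N-1)\le12rM^2$, so $N-1\le\sqrt{12r}\,M$. It follows that
$$2(n-1)\le(r+7\sqrt r)M\le(1+7/K)rM,$$
which proves the lemma. ∎

For bounded $r$ we need the following standard type of consequence of the regularity lemma.

**Lemma 8.** *Let $\eta>0$ and $L\in\mathbb N$. Every graph $G$ of sufficiently large order $n$ has disjoint vertex sets $S,U$ such that*

- *all but at most $\eta n^2$ edges meet $S$ or lie inside $U$;*
- *some vertex-disjoint copies of $K_{L,L}$ in $G$ cover at least $2|S|+|U|-\eta n$ vertices.*

*Proof.* Assume $\eta<1$ and let $\gamma=\eta/10$. Szemerédi's regularity lemma [8] gives a partition into an exceptional set of size at most $\gamma n$ and clusters $V_1,\dots,V_k$ of equal size $w$. Here $1/\gamma\le k\le k_0(\gamma)$, and all but at most $\gamma k^2$ pairs of clusters are $\gamma$-regular. Let $\Gamma$ be the graph on $[k]$ whose edges are the regular pairs of density at least $2\gamma$. All but at most $4\gamma n^2$ edges of $G$ lie in these pairs.

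Form the bipartite graph with vertices $i^+,i^-$ for $i\in[k]$, and edges $i^+j^-$ and $j^+i^-$ for $ij\in E(\Gamma)$. By König's theorem, it has a matching and a vertex cover of the same size $\nu\le k$.

Let $S$ be the union of the clusters with both copies in the cover, and $U$ the union of those with exactly one. Then $2|S|+|U|=\nu w$. For each edge of $\Gamma$, either one of its clusters lies in $S$ or both lie in $U$. This proves the first assertion.

Choose disjoint sets $V_i^+,V_i^-\subseteq V_i$ of size $\lfloor w/2\rfloor$. For each matching edge $i^+j^-$, greedily remove copies of $K_{L,L}$ between $V_i^+$ and $V_j^-$. While at least $\gamma w$ vertices remain on each side, the density between them is at least $\gamma$, so the Kővári–Sós–Turán theorem [6] supplies another copy. In total we cover at least $\nu(w-1-2\gamma w)\ge\nu w-\eta n$ vertices. ∎

Let $q=|Z|$, and let $h$ be the proportion of the edges of $T$ that meet $Z$. The next lemma bounds $m(T,G)$ by a convex combination of a covering number and a degree.

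**Lemma 9.** *Let $\eta>0$, and let $n$ be sufficiently large in terms of $K$ and $\eta$. Let $G$ be an $n$-vertex graph, let $X$ consist of $q$ vertices of largest degree, and let $x$ be the largest degree in $G$ of a vertex outside $X$. Then there are disjoint sets $S,U\subseteq V(G)\setminus X$ such that all but at most $\eta n^2$ edges of $G-X$ meet $S$ or lie inside $U$, and*
$$m(T,G)\ge(1-h)\mu+hx-2q-4\eta n,\qquad\text{where }\mu=2|S|+|U|.$$

*Proof.* Put $B=\lceil1/\eta\rceil$, $Q=KB$ and $L=4QKB$. Implied constants below depend only on $K$ and $\eta$.

*Partitioning the tree.* The forest $T-Z$ has maximum degree at most $K$. Root its components. While some component has more than $Q$ vertices, take a deepest vertex in it whose subtree has at least $B$ vertices, and cut that subtree off. It has at most $1+K(B-1)\le Q$ vertices. After deleting at most $\eta n$ edges, we obtain a forest $F$ whose components all have at most $Q$ vertices.

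Properly colour the components of $F$ black and white, one after another. By choosing between the two colourings of each component, we ensure that the totals of black and white vertices differ by at most $Q$ after each component. List the black vertices in the order of their components, and do the same for the white vertices. The positions of the two ends of any edge in their lists differ by at most $2Q$.

Cut each list into blocks of $L$ consecutive vertices. Let $p$ be the number of full blocks in the shorter list, and pair the $j$th black block with the $j$th white block for $j\le p$. Only $O(1)$ vertices of $F$ are left over.

An edge of $F$ that does not join two paired blocks either has a leftover end, or has its black end among the first or last $2Q$ vertices of a block. There are at most $4QKn/L+O(1)\le\eta n+O(1)$ such edges. So at least
$$(1-h)n-2\eta n-O(1)$$
edges of $T$ join paired blocks. Since $Z$ and the leftover vertices span a forest, at least $hn-q-O(1)$ edges join $Z$ to a paired block.

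*The random embedding.* Apply Lemma 8 to $G-X$, which has at least $n/2$ vertices, to obtain $S$, $U$ and disjoint copies of $K_{L,L}$. Choose $2p$ disjoint $L$-sets outside $X$, arranged in $p$ pairs, so that as many pairs as possible are the two sides of one of these copies. The proportion of such pairs is at least $\mu/n-\eta$.

Map $Z$ to $X$ arbitrarily. Match the $p$ pairs of blocks with the $p$ pairs of $L$-sets uniformly at random. Within each matched pair, assign the two blocks to the two sets at random, and map each block by a uniformly random bijection.

An edge joining paired blocks lands in $G$ with probability at least $\mu/n-\eta$. Each vertex in a paired block has a uniformly distributed image in the union of the $L$-sets. This union misses $q+O(1)$ vertices, and each vertex of $X$ has degree at least $x$. So an edge from $Z$ to a paired block lands in $G$ with probability at least $(x-q-O(1))/n$.

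The expected number of edges landing in $G$ is therefore at least $(1-h)\mu+hx-2q-3\eta n-O(1)$. ∎

**Lemma 10.** *Let $n$ be sufficiently large in terms of $K$ and $r$. If $H\le t$, then $m_r(T)\ge(1-5/K)t$.*

*Proof.* The hypothesis gives
$$h\le\frac2{r+1},\qquad q\le\frac tK,\qquad rq\le\frac{2n}K.$$
Fix a colouring and let $M=\max_i m(T,G_i)$. Apply Lemma 9 to each $G_i$, with $\eta$ tending to $0$ sufficiently slowly as $n\to\infty$. We obtain $X_i,x_i,S_i,U_i,\mu_i$ such that
$$(1-h)\mu_i+hx_i\le\lambda:=M+2q+4\eta n. \tag{6}$$

Call colour $i$ *small* if $\mu_i\le\lambda$, and *big* otherwise. A big colour has $x_i\le\lambda<\mu_i$, so for such a colour (6) remains true when $h$ is increased.

Let $\sigma$ be the sum of $|S_i|$ over the small colours. Delete all the sets $X_i$, and the sets $S_i$ of the small colours. Let $V'$ be the remaining vertex set, and let $N=|V'|\ge n-rq-\sigma$. We claim that
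$$N+\sigma\le\frac{r+1}2\lambda+o(n). \tag{7}$$
This gives $\lambda\ge(1-2/K)t-o(n)$, and hence $M\ge(1-4/K)t-o(n)$, which proves the lemma.

To prove (7), let $e_i=e(G_i[V'])$, so that $\sum_i2e_i=N^2-N$. For a small colour,
$$2e_i\le|U_i|^2+o(n^2)\le\lambda(\lambda-2|S_i|)+o(n^2).$$
For a big colour, all degrees outside $X_i$ are at most $x_i$, so
$$2e_i\le2|S_i|x_i+|U_i|x_i+o(n^2)=\mu_ix_i+o(n^2).$$

*Case 1: $r\ge3$, or all colours are small.* If $r\ge3$, then $h\le1/2$. Each big colour therefore satisfies $\mu_i+x_i\le2\lambda$, and so $\mu_ix_i\le\lambda^2$. Summing over the colours gives
$$N^2\le\lambda(r\lambda-2\sigma)+o(n^2).$$
Now (7) follows from the AM–GM inequality.

*Case 2: $r=2$ and both colours are big.* Here $\sigma=0$ and $h\le2/3$. So $\mu_i+2x_i\le3\lambda$, which gives $\mu_ix_i\le\frac98\lambda^2$. Hence $N^2\le\frac94\lambda^2+o(n^2)$, and (7) follows.

*Case 3: $r=2$, colour 1 is big and colour 2 is small.* Here $\sigma\le\lambda/2$. At least $N-\lambda$ vertices of $V'$ lie outside $U_2$. Since $x_1\le\lambda$, each of them is incident to at least $N-1-\lambda$ edges of colour 2 within $V'$. These edges neither meet $S_2$ nor lie inside $U_2$, so there are only $o(n^2)$ of them. Thus $N\le\lambda+o(n)$, and (7) follows. ∎

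## 6. Proofs of the main results

**Proof of Theorem 1.** Assume $\varepsilon<1$. Choose $K\ge\max\{1000,240/\varepsilon\}$, and take $n_0$ large in terms of $K$. Since $t\le4s$,
$$(1-60/K)t\ge d+(1-\varepsilon)s\ge d+(1-\varepsilon)\kappa\min\{D,d\}.$$
So the conclusion of each of Lemmas 5, 6, 7 and 10 implies (i). The conclusion of Lemma 4 is $m_r(T)\ge d+\min\{D,s\}$, which also implies (i). It remains to check that one of these lemmas always applies.

Suppose first that $r<K^2$. Then $n$ is large in terms of both $K$ and $r$, and $t\ge K$.

- If $H\le t$, apply Lemma 10.
- If $H>t$ and $\Delta\le s$, apply Lemma 5.
- If $H>t$ and $\Delta>s$, apply Lemma 6.

Now suppose that $r\ge K^2$.

- If $\Delta\ge t$, apply Lemma 4.
- If $H<4t$, apply Lemma 7.
- If $\Delta<t$ and $H\ge4t$, then a heavy vertex exists, so $t>K$. Every heavy $z$ has $\deg z<4s$, so $\sum_{z\in Z}\min\{\deg z,s\}\ge H/4\ge t$. Apply Lemma 5.

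This proves (i).

For (ii), let $r\ge6$. If $\Delta\ge t$, apply Lemma 4. Otherwise $D>n-1-t\ge d$, and (i) gives $m_r(T)\ge d+(1-\varepsilon)s\ge(1-\varepsilon)t$. ∎

**Proof of Corollary 2.** Part (a) follows from Theorem 1(i), because $\min\{D,d\}\ge D/r$.

For (b), let $n_0=n_0(1/2)$. If $n\ge n_0$, use Theorem 1(i). If $n<n_0$ and $r\ge2n_0$, then $m_r(T)\ge1\ge2d$. In the remaining case $r$ is bounded by an absolute constant, and (1) applies. ∎

## Appendix. Proof of the Erdős–Sós theorem

This argument is not ours; it is a version of the counting proof due to GPT-6 Astra (see [7, 9]).

A *mark* is a pair $(\pi,i)$, where $\pi=(v_1,\dots,v_N)$ is an ordering of $V(G)$ and $v_1v_i\in E(G)$. There are $2e(G)(N-1)!$ marks. For a rooted tree $A$, call a mark *$A$-good* if $G[v_1,\dots,v_i]$ contains a copy of $A$ rooted at $v_1$, and *$A$-bad* otherwise. Let $\beta(A)$ be the number of $A$-bad marks.

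If $G$ does not contain $A$, then every mark is bad. So it suffices to prove $\beta(A)\le(e(A)-1)N!$. We use induction on $e(A)$; the case $e(A)=1$ is clear.

Suppose the root is a leaf. Delete it, and root the remaining tree $A'$ at its neighbour. Swapping $v_1$ and $v_i$ sends an $A$-bad mark either to an $A'$-bad mark or to the first $A'$-good mark of the new ordering. This map is injective, so $\beta(A)\le\beta(A')+N!$.

Otherwise, write $A$ as the union of two trees $A_1,A_2$, each with at least one edge, that share only the root. Consider an $A$-bad mark $(\pi,i)$ that is neither $A_1$-bad nor the first $A_1$-good mark of $\pi$. Let $j<i$ be the position of that first good mark. Exchange the segments $v_2,\dots,v_j$ and $v_{j+1},\dots,v_i$, keeping the mark on $v_i$. The resulting mark is $A_2$-bad.

This map is also injective. Indeed, $v_2,\dots,v_j$ is the shortest segment starting immediately after the new mark that ends at a neighbour of $v_1$ and, together with $v_1$, contains $A_1$ rooted at $v_1$. Hence $\beta(A)\le\beta(A_1)+N!+\beta(A_2)$, which completes the induction. ∎
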